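\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
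\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The spectral action on noncommutative Lorentzian spacetimes]{Complex powers and the spectral action on noncommutative Lorentzian spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Lorentzian Dirac operators built from a lapse operator and a time-dependent family of finitely summable spectral triples which becomes static at large times. We define complex powers of the squared Dirac operator and the associated spectral action, and show that after localization in time they are given by operator traces. These traces are boundary values of their Euclidean counterparts, continued to complex values of the lapse. We prove that their poles and their large cutoff expansions are, to all orders, the Wick rotations of the Euclidean ones. The geometry need not be commutative, regular, or analytic in time. As applications we obtain the Gibbons--Hawking--York term on spacetimes with timelike boundary, and the scalar curvature of Lorentzian noncommutative tori. The proof replaces propagation of singularities and the Hadamard parametrix by an operator Riccati equation solved in Schatten classes.
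\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}

The spectral action principle of Chamseddine--Connes \cite{CC} assigns to a spectral triple $(\mathcal A,\cH,D)$ the functional $\Tr f(D^2/\Lambda^2)$. Its large $\Lambda$ expansion contains the Einstein--Hilbert action and, for a suitable noncommutative algebra $\mathcal A$, the bosonic sector of the Standard Model \cite{CCM}. The same expansion serves as the definition of curvature on noncommutative spaces \cite{CM}. Spectral triples are however Riemannian objects, and the signature is changed by hand once the expansion has been computed. The Lorentzian Dirac operator is neither elliptic nor symmetric, so for a time-dependent geometry it is unclear whether the outcome is the expansion of any Lorentzian spectral quantity.

Dang and Wrochna \cite{DW} obtained such an expansion directly in Lorentzian signature. They constructed complex powers of the scalar wave operator on asymptotically Minkowski spacetimes, and found the scalar curvature among the residues of the kernel on the diagonal. Dang--Vasy--Wrochna \cite{DVW} then treated Dirac operators on small perturbations of Minkowski space, motivated by the question whether the program of noncommutative geometry can be carried out in Lorentzian signature. These works rest on the null geodesic flow and on the Hadamard parametrix. Neither has an analogue for a general spectral triple, and to our knowledge the noncommutative case has remained open.

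In the present work we construct the Lorentzian spectral action for spacetimes foliated by compact noncommutative spaces, and we prove that it is the Wick rotation of the Euclidean one. Following van den Dungen \cite{vdD}, such a spacetime is described by a family of spectral triples $(\mathcal A,\cH,D(t))$, $t\in\rr$, and a family of lapse operators $N(t)$. We fix $\delta>0$ and call a smooth function $X(t)$ with values in a Banach space \emph{short range} if $\|\p_t^jX(t)\|\leqslant C_j\langle t\rangle^{-1-\delta}$ for all $j\geqslant0$. We write $\fS_p$ for the Schatten classes.

\begin{hypothesis}\label{hyp} The Hilbert space $\cH$ is separable and the following holds.
\begin{enumerate}
\item The operators $D(t)$ are self-adjoint on a common domain $\cH^1$, with graph norms equivalent uniformly in $t$, and $(1+D(0)^2)^{-1/2}\in\fS_p$ for some $1\leqslant p<\infty$. They anticommute with a self-adjoint unitary $\gamma$.
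\item The operators $N(t)$ are positive and invertible, commute with $\gamma$, and $N(t)^{\pm1/2}\in\cB(\cH^1)$.
\item $\p_tD$ is short range in $\cB(\cH^1,\cH)$, and $\p_tN^{\pm1/2}$ and $[D,N]$ are short range in $\cB(\cH^1)$.
\end{enumerate}
\end{hypothesis}

Odd triples are included by doubling $\cH$. There is no smallness assumption, and the operators $D(t)$, $N(t)$ need not commute with each other at equal or different times, even to leading order in the case of the $D(t)$. For $h\in\cc\setminus\{0\}$ we consider on $L^2(\rr;\cH)$ the operators
\begin{equation}\label{eq:dirac}
\cD_h=-ih\gamma\,N^{-1/2}\p_tN^{-1/2}+D(t),\qquad P_h=\cD_h^2 .
\end{equation}
The initial domain of $P_h$ consists of those $u\in H^1(\rr;\cH)\cap L^2(\rr;\cH^1)$ for which $P_hu\in L^2(\rr;\cH)$. In the commutative case $\cD_h$ is the Dirac operator of the metric
\begin{equation}\label{eq:gh}
g_h=h^{-2}N^2dt^2+k_t,
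\end{equation}
where $k_t$ is the metric of the slice at time $t$. Thus $h>0$ is Euclidean, and $P:=P_{-i}$ is the squared \emph{Lorentzian} Dirac operator. In flat space $P=\p_t^2-\Delta$.

We let $h$ vary in $\hh=\{h\in\cc\,|\,\Re h\geqslant0,\ c^{-1}\leqslant|h|\leqslant c\}$, where $c>1$ is arbitrary. We fix an observable $a\in C_{\rm c}(\rr;\cB(\cH))$, for instance with values in $\mathcal A$, and a compact interval $I$ containing its support. If $1_IX1_I$ is trace class we set $\Tr_aX=\Tr(aX1_I)$. Our main result is as follows.

\begin{theorem}\label{thm1}
Assume Hypothesis \ref{hyp}. Then $P_h$ is closable for all $h\in\hh$. We denote its closure in the same way. There exist $\mu_0,\alpha_0$ such that for $\mu\geqslant\mu_0$:
\begin{enumerate}
\item The operator $h^{-1}P_h+\mu$ is sectorial and invertible, so that $(P_h+h\mu)^{-\alpha}:=h^{-\alpha}(h^{-1}P_h+\mu)^{-\alpha}$ is defined. For $\Re\alpha>\alpha_0$ the trace
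$$
\zeta_h(\alpha)=\Tr_a\,(P_h+h\mu)^{-\alpha}
$$
exists and is holomorphic in $\alpha$. It is continuous in $h\in\hh$ and holomorphic in the interior of $\hh$.
\item For every $\kappa>0$ there is an integer $q$ with the following property. If $h_0,\dots,h_q\in\hh$ are distinct positive numbers and $c_l(h)=\prod_{j\neq l}\frac{h-h_j}{h_l-h_j}$, then for all $h\in\hh$ the function
\begin{equation}\label{eq:interp}
\Gamma(\alpha)\Big(h\,\zeta_h(\alpha)-\sum_{l=0}^q c_l(h)\,h_l\,\zeta_{h_l}(\alpha)\Big)
\end{equation}
extends holomorphically to $\Re\alpha>-\kappa$.
\end{enumerate}
\end{theorem}

By (1), the Lorentzian zeta function $\zeta_{-i}(\alpha)=\Tr_a(P-i\mu)^{-\alpha}$ is determined exactly by the Euclidean ones. By (2), it continues meromorphically as soon as they do, whatever the location and the order of their poles. The polar coefficients of $h\Gamma(\alpha)\zeta_h(\alpha)$ are then polynomials in $h$, and the Lorentzian residues are obtained by substituting $h=-i$.

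For the spectral action we use the class $\mathcal F$ of functions $f$ which, for some $\theta>0$, are holomorphic in $\{|\arg(x+\theta)|<\frac\pi2+\theta\}$ and decay there faster than any power of $x$. An example is $f(x)=e^{-\sqrt{1+x}}$. The moments $f_\beta=\Gamma(\beta)^{-1}\int_0^\infty f(x)x^{\beta-1}dx$ extend to entire functions of $\beta$. To compare with a compact Euclidean geometry, we let $P_h^\circ$ be any operator of the form \eqref{eq:dirac} on a circle $\rr/T\mathbb Z$, with $T>|I|$, whose coefficients agree with those of $P_h$ near $I$.

\begin{theorem}\label{thm2}
Assume Hypothesis \ref{hyp} and let $f\in\mathcal F$.
\begin{enumerate}
\item For large $\Lambda$, the trace $S_h(\Lambda)=\Tr_af\big(P_h/(h\Lambda^2)\big)$ exists. It is continuous in $h\in\hh$ and holomorphic in the interior of $\hh$.
\item Suppose that for all $h>0$ the Euclidean heat trace has an expansion
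\begin{equation}\label{eq:heat}
\Tr\big(a\,e^{-sP^\circ_h}\big)\sim\sum_{k\geqslant0}b_k(h)\,s^{-\beta_k},\qquad s\to0^+,
\end{equation}
with distinct $h$-independent exponents $\beta_k\in\cc$ such that $\Re\beta_k\to-\infty$. Then each $h\,b_k(h)$ is a polynomial in $h$, and $S_h(\Lambda)\sim\sum_kb_k(h)h^{\beta_k}f_{\beta_k}\Lambda^{2\beta_k}$ as $\Lambda\to+\infty$, for all $h\in\hh$. In particular
\begin{equation}\label{eq:main}
\Tr_af\big(iP/\Lambda^2\big)\sim\sum_{k\geqslant0}b_k(-i)\,e^{-i\pi\beta_k/2}f_{\beta_k}\,\Lambda^{2\beta_k}.
\end{equation}
Furthermore, $\Gamma(\alpha)\zeta_h(\alpha)$ is meromorphic on $\cc$ with simple poles, and
\begin{equation}\label{eq:res}
\res_{\alpha=\beta}\Gamma(\alpha)\zeta_h(\alpha)=\sum_{k,l\geqslant0:\ \beta_k-l=\beta}b_k(h)\frac{(-h\mu)^l}{l!}.
\end{equation}
\end{enumerate}
\end{theorem}

Both theorems are proved for a larger class of second order operators (Definition \ref{def:adm}), which also contains scalar wave operators with boundary conditions. This gives a Lorentzian counterpart of the observation of Chamseddine--Connes \cite{CCb} that the spectral action supplies the boundary term of general relativity with the correct coefficient.

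\begin{corollary}\label{cor}
Let $M=\rr\times\Sigma$, with $\Sigma$ a compact manifold with boundary and $n=\dim M\geqslant3$. Let $g=-N^2dt^2+k_t$, where $N$ and $k_t$ are uniformly positive and $\p_tN$, $\p_tk$ are short range in every $C^j(\Sigma)$. Let $P=-\Delta_g$ be the wave operator with Dirichlet boundary conditions and let $a\in C^\infty_{\rm c}(\rr)$. Then for large $\mu$, $\Tr_a(P-i\mu)^{-\alpha}$ extends meromorphically to $\cc$, and
$$
\res_{\alpha=\frac n2-1}\Tr_a(P-i\mu)^{-\alpha}=\frac{i}{6(4\pi)^{\frac n2}\Gamma(\frac n2-1)}\Big(\int_Ma\,(R_g+6i\mu)\,d\mathrm{vol}_g+2\int_{\p M}a\,H_g\,d\sigma_g\Big),
$$
where $R_g$ is the scalar curvature and $H_g$ is the divergence of the outward unit normal.
\end{corollary}

Further applications, to almost-commutative spacetimes and to noncommutative tori, are given in \S\ref{sec:ex}.

\subsection{Structure of proof}

The difficulty is that at $h=-i$ the operator $P_h$ is not elliptic, and its powers gain no regularity that could be measured by a pseudodifferential calculus in space, since none is assumed. We therefore view $P_h+w$ as a Sturm--Liouville operator in time with unbounded operator coefficients. Its Green's function at equal times is expressed through two solutions $M_\pm$ of a Riccati equation. The point is that this equation stays elliptic in Lorentzian signature, because its linearization involves sums of frequencies and never their differences.

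\begin{enumerate}
\item In \S\ref{sec:ric} we solve the Riccati equation up to an error of small trace norm. Each step of the iteration improves the Schatten class of the error while using only the Sobolev orders between $-1$ and $1$. The terms of the solution are polynomials in $h$.
\item In \S\ref{ss:evol} we solve the first order equations $(h\p_t+M_\pm)u=0$, forward and backward in time respectively. The estimates are uniform up to $\Re h=0$, where the equations change from parabolic to hyperbolic.
\item In \S\S\ref{ss:res}--\ref{ss:trace} we assemble the resolvent from these solutions and prove that its powers are locally trace class. Their traces are polynomials in $h$ divided by $h$, up to errors of any order in $w$.
\item In \S\ref{sec:poles} we recover these polynomials from positive values of $h$ by interpolation. A Phragm\'en--Lindel\"of argument then transfers the Euclidean expansion to the Lorentzian range of $w$.
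\end{enumerate}

\subsection{Bibliographical remarks}

The spectral theory of wave operators was initiated by the self-adjointness results of Derezi\'nski--Siemssen \cite{DS} and Vasy \cite{Vasy}. Asymptotically static spacetimes with closed slices were treated by Nakamura--Taira \cite{NT}. The results of \cite{DW,DVW} were extended to all dimensions and signatures by Sadat Kyaee \cite{SK}, and Zeitoun \cite{Z} gave a variant on asymptotically de Sitter spaces. All of these concern manifolds without boundary.

The operators \eqref{eq:dirac} are those of van den Dungen \cite{vdD}, who showed that they define spectral triples in Euclidean signature and Krein space triples in Lorentzian signature. Wick rotation of the expanded spectral action is discussed by D'Andrea--Kurkov--Lizzi \cite{DKL}. For $\Re h>0$ the metrics \eqref{eq:gh} are allowable in the sense of Kontsevich--Segal \cite{KS}. Rotating the lapse rather than time is advocated by Banerjee--Niedermaier \cite{BN1,BN2}, who study the resulting semigroups for scalar operators on manifolds and their Lorentzian limit in a weak sense.

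Expanding a diagonal Green's function by means of a Riccati equation goes back to Gelfand--Dikii \cite{GD}; see Clark--Gesztesy \cite{CG} for matrix potentials. Pseudodifferential solutions of the Riccati equation factorize wave operators in the work of G\'erard--Wrochna \cite{GW}, and a factorization with spectral parameter is one of the steps in \cite{DW}. Our iteration is also close in spirit to the superadiabatic expansion of Nenciu \cite{Ne}. What we add is a solution in Schatten classes which needs no symbolic calculus, and which is uniform in $h$ up to the Lorentzian boundary.

\subsection{Remarks on assumptions, outlook}

The short range condition serves to fix a global operator. The poles and the asymptotic expansions depend only on the data near the support of $a$ (see \eqref{eq:psi}), so any smooth family can be treated by freezing it outside a compact interval. The shift $\mu$ is taken large because $P$ is not symmetric. Its effect on the residues is the explicit polynomial \eqref{eq:res}.

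Time remains commutative in our setting, and the slices are compact in the sense that $D(t)$ has compact resolvent. In particular the asymptotically Minkowski spacetimes of \cite{DW} are not covered. The class $\mathcal F$ also differs from the test functions used there, which we do not treat. Some restriction on $f$ is unavoidable: for $N=1$, constant $D$ and $\dim\cH=\infty$, the operator $1_Ie^{-isP}1_I$ is not compact. It would be interesting to extend the results to non-unital triples.

\section{The class of operators}

\subsection{Notation}

The scalar product $(\cdot,\cdot)$ of $\cH$ is antilinear in the first argument. We fix a self-adjoint $L\geqslant1$ with $L^{-1}\in\fS_p$, $1\leqslant p<\infty$, and denote by $\cH^s$, $|s|\leqslant1$, the associated Sobolev scale. For $k=0,1,2$, $\Op^k$ is the Banach space of operators which are bounded from $\cH^s$ to $\cH^{s-k}$ whenever both indices lie in $[-1,1]$. We abbreviate $L^r\cH^s=L^r(\rr;\cH^s)$ and set $\cW=H^1(\rr;\cH)\cap L^2\cH^1$. A prime denotes $\p_t$, and $\tr$ is the trace on $\cH$.

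It is convenient to write $|X|_\sigma=\|X\|_{\fS_{p/\sigma}}$ for $0\leqslant\sigma\leqslant p$. Thus $|\cdot|_0$ is the operator norm, $|\cdot|_p$ is the trace norm, and $|XY|_{\sigma_1+\sigma_2}\leqslant|X|_{\sigma_1}|Y|_{\sigma_2}$.

\subsection{Admissible families}

\begin{definition}\label{def:adm}
The family $P_h=N^{-1}Q_hN^{-1}$ is \emph{admissible} if
$$
Q_h=-h^2\p_t^2+B_h(t)\,h\p_t+A(t)+E_h(t):\ \cW\to\cW^*,
$$
and the following conditions hold for some $c_0>0$.
\begin{enumerate}
\item $A(t)\in\Op^2$, $(u,Au)\geqslant0$, $(u,Au)+\|u\|^2\geqslant c_0\|Lu\|^2$, and $A'$ is short range.
\item $N(t)\in\cB(\cH)$, $N\geqslant c_0$, and $N'$ is short range.
\item $B_h$ and $E_h$ are polynomials in $h$ whose coefficients are short range in $\Op^0$ and $\Op^1$ respectively.
\item $Q_h$ is symmetric for real $h$.
\end{enumerate}
We regard $Q_h$ as an operator in $L^2\cH$ with domain $\mathscr D_h=\{u\in\cW\,|\,Q_hu\in L^2\cH\}$, and $P_h$ has domain $N\mathscr D_h$.
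\end{definition}

The space $\mathscr D_h$ is dense, since it contains $(A+1)^{-1}C^\infty_{\rm c}(\rr;\cH)$. By (4) and polynomial dependence on $h$, $(Q_hu,v)=(u,Q_{\bar h}v)$ on $\cW$. Hence $Q_h$ and $P_h$ are closable. Admissible families on a circle are defined in the same way, without the decay conditions.

\begin{lemma}
Under Hypothesis \ref{hyp}, the family $\cD_h^2$ is admissible with $L=(1+D(0)^2)^{1/2}$.
\end{lemma}

\begin{proof}
By symmetry, duality and interpolation, the conditions of Hypothesis \ref{hyp} in $\cB(\cH^1)$ and $\cB(\cH^1,\cH)$ hold in $\Op^0$ and $\Op^1$. Let $\nu=N^{1/2}$ and $T=\nu^{-1}\p_t\nu^{-1}$. Then $\cD_h^2=-h^2T^2+D^2-ih\gamma[T,D]$, and
\begin{align*}
NT^2N&=\p_t^2+[\nu^{-1},\nu']\p_t+\nu(\nu^{-2}\nu')',\\
N[T,D]N&=[D,N]\p_t+N[N^{-1},D]N'+D'N+N[\nu^{-1}(\nu^{-1})',D]N .
\end{align*}
This gives (3), with $A=ND^2N$. Since $N$ is an automorphism of $\cH^1$ uniformly in $t$, (1) holds and $N\cW=\cW$. Conditions (2) and (4) are clear.
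\end{proof}

From now on $P_h$ is an arbitrary admissible family.

\section{The Riccati equation}\label{sec:ric}

\subsection{Summary}

Let $A_w=A+wN^2$, so that $P_h+w=N^{-1}(Q_h+wN^2)N^{-1}$. For a family of operators $M(t)$ we have formally
$$
Q_h+wN^2=(-h\p_t+M+B_h)(h\p_t+M)+R[M],
$$
where
\begin{equation}\label{eq:R}
R[M]=A_w+E_h+hM'-(M+B_h)M .
\end{equation}
We construct two families $M_\pm$, close to $\pm A_w^{1/2}$, for which $R[M_\pm]$ has small trace norm.

In this section $\epsilon>0$ is fixed, $h\in\hh$, $|w|\geqslant1$ and $|\arg w|\leqslant\pi-\epsilon$. All estimates are uniform in $t,h,w$. We put
$$
\lambda=|w|^{1/2},\qquad \ell=(L^2+\lambda^2)^{1/2},\qquad\ell_\tau=(\ell^2+\tau^2)^{1/2}\quad(\tau\in\rr),
$$
and we equip $\cH^s$ with the norm $\|u\|_s=\|\ell^su\|$. The bounds on $B_h$ and $E_h$ are uniform in these norms, by interpolation from integer $s$. Since $L^{-1}\in\fS_p$,
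\begin{equation}\label{eq:ell}
|\ell_\tau^{-k}|_\sigma\lesssim(\lambda+|\tau|)^{\sigma-k},\qquad0\leqslant\sigma\leqslant\min(k,p).
\end{equation}

\begin{definition}
Let $k\geqslant0$. A family $X(t,h,w)\in\cB(\cH)$, smooth in $t$ and holomorphic in $(h,w)$, belongs to $\cS_0^k$ if for all $j$
$$
|\p_t^jX|_\sigma\lesssim\lambda^{\sigma-k},\qquad0\leqslant\sigma\leqslant\min(k/2,p).
$$
It belongs to $\cS^k$ if $\p_w^bX\in\cS_0^{k+2b}$ for all $b\geqslant0$. We call $X$ short range if these bounds hold with an extra factor $\langle t\rangle^{-1-\delta}$.
\end{definition}

By H\"older's inequality $\cS_0^k\cS_0^l\subset\cS_0^{k+l}$ and $\cS^k\cS^l\subset\cS^{k+l}$. Elements of $\cS_0^k$ are trace class if $k\geqslant2p$. We will use freely that a weakly holomorphic family which is locally bounded in $\fS_r$ is holomorphic in $\fS_r$.

\subsection{The square root}

\begin{lemma}\label{lem:sqrt}
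The operator $A_w$ is sectorial and invertible, and $M_0=A_w^{1/2}$ has the following properties.
\begin{enumerate}
\item $M_0:\cH^s\to\cH^{s-1}$ and its inverse are bounded for $0\leqslant s\leqslant1$, and $M_0^2=A_w$ on $\cH^1$.
\item $\Re(u,M_0u)\gtrsim\|u\|_{1/2}^2$, and $M_0'$ is short range in $\cB(\cH^{1/2},\cH^{-1/2})$.
\item $M_0^{-1}\in\cS^1$ and $\p_wM_0\in\cS^1$, and the $t$-derivatives of both are short range.
\item If $|\arg(w/h)|\leqslant\frac\pi2-\epsilon$ then $\Re(u,h^{-1}M_0u)\gtrsim\lambda^2\|u\|_{-1/2}^2$ for $u\in\cH^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=e^{\frac i2\arg w}$. The numbers $\eta^{\pm1}$ and $\eta^{-1}w/|w|$ have real part at least $\sin\frac\epsilon2$. Hence $\Re\eta^{-1}(u,(\tau^2+A_w)u)\gtrsim\|\ell_\tau u\|^2$. Therefore $r(\tau)=(\tau^2+A_w)^{-1}$ exists, $\ell_\tau r\ell_\tau$ is bounded, and its $t$-derivative is short range. The square root satisfies (see \cite[Ch.~3]{Haase})
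\begin{equation}\label{eq:bal}
M_0^{-1}=\frac1\pi\int_\rr r(\tau)\,d\tau,\qquad M_0u=\frac1\pi\int_\rr\big(1-\tau^2r(\tau)\big)u\,d\tau\quad(u\in\Dom A).
\end{equation}

(1) The resolvents $r(\tau)$ and $(\tau^2+A+\lambda^2)^{-1}$ differ by $O(\lambda^2(\lambda+|\tau|)^{-4})$ in norm. By \eqref{eq:bal}, $M_0-(A+\lambda^2)^{1/2}$ is bounded with norm $O(\lambda)$, and $\|M_0^{-1}\|\lesssim\lambda^{-1}$. This proves the case $s=1$. The other cases follow by duality, replacing $w$ by $\bar w$, and by interpolation. The identity $M_0^2=A_w$ extends from $\Dom A$ by density.

(2) Rotating the contour in \eqref{eq:bal} gives $M_0^{-1}=\frac1\pi\int_\rr(\eta\tau^2+\eta^{-1}A_w)^{-1}d\tau$. The integrand is the inverse of a form which is bounded and coercive for the norm $\|\ell_\tau u\|$. It is thus itself bounded and coercive for $\|\ell_\tau^{-1}f\|$, with short range derivative. Since $\int_\rr\ell_\tau^{-2}d\tau=\pi\ell^{-1}$, the operator $M_0^{-1}:\cH^{-1/2}\to\cH^{1/2}$ is bounded and coercive, with short range derivative. The same then holds for its inverse.

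(3) We have $\p_w^br=(-1)^bb!\,(rN^2)^br$, which contains $2b+2$ factors $\ell_\tau^{-1}$. By \eqref{eq:ell}, $|\p_t^j\p_w^br|_\sigma\lesssim(\lambda+|\tau|)^{\sigma-2b-2}$ for $\sigma\leqslant\min(2b+2,p)$, with an extra factor $\langle t\rangle^{-1-\delta}$ if $j\geqslant1$. Inserting this in \eqref{eq:bal} gives $\p_w^bM_0^{-1}\in\cS_0^{2b+1}$, and $\p_w^bM_0\in\cS_0^{2b-1}$ for $b\geqslant1$.

(4) Let $y_\tau=r(\tau)M_0u$, so that $u=\frac1\pi\int y_\tau d\tau$. As $\Re h^{-1}\geqslant0$ and $\Re(w/h)\gtrsim\lambda^2$,
$$
\Re(u,h^{-1}M_0u)=\frac1\pi\int_\rr\Re h^{-1}\big(y_\tau,(\tau^2+A+wN^2)y_\tau\big)\,d\tau\gtrsim\lambda^2\int_\rr\|y_\tau\|^2d\tau .
$$
On the other hand $u=(\tau^2M_0^{-1}+M_0)y_\tau$, so by (1)
$$
\|\ell\,\ell_\tau^{-2}u\|\leqslant\|\ell M_0^{-1}y_\tau\|+\|\ell^{-1}M_0y_\tau\|\lesssim\|y_\tau\| .
$$
We conclude using $\int_\rr\ell^2\ell_\tau^{-4}d\tau=\frac\pi2\ell^{-1}$.
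\end{proof}

\subsection{The linearized equation}

\begin{lemma}\label{lem:syl}
For each $Y\in\cB(\cH^{1/2},\cH^{-1/2})$ there is a unique $X\in\cB(\cH)$ such that
$$
M_0X+XM_0=Y\quad\text{as forms on }\cH^1 .
$$
If $Y$ is holomorphic in $(h,w)$ and short range in $\cB(\cH^{1/2},\cH^{-1/2})$, then $X$ is a short range element of $\cS_0^0$. If $Y$ is a short range element of $\cS_0^k$, then $X$ is a short range element of $\cS_0^{k+1}$.
\end{lemma}

\begin{proof}
Let $\rho(\tau)=(M_0+i\tau)^{-1}$. By Lemma \ref{lem:sqrt}(1)--(2), $\|\ell_\tau^{1/2}u\|^2\lesssim|(u,(M_0+i\tau)u)|$. Hence $\ell_\tau^{1/2}\rho\,\ell_\tau^{1/2}$ is bounded, and so are its $t$-derivatives, because $\rho'=-\rho M_0'\rho$.

Since $\rho(\tau)+\rho(-\tau)=2M_0r(\tau)$, formula \eqref{eq:bal} gives
\begin{equation}\label{eq:pv}
\lim_{T\to\infty}\int_{-T}^T\rho(\tau)u\,d\tau=\pi u\quad\text{in }\cH^{1/2},\qquad u\in\cH^1 .
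\end{equation}
Together with $\|\rho u\|_{1/2}^2\lesssim\Re(\rho u,u)$, this yields
$$
\int_\rr\|\rho(\tau)u\|_{1/2}^2\,d\tau\lesssim\|u\|^2 .
$$
The same estimate holds for $\p_t^j\rho$, which is $\rho$ followed by an operator bounded on $\cH^{1/2}$, and for the adjoints. By the Cauchy--Schwarz inequality, the integral
\begin{equation}\label{eq:syl}
X=\frac1{2\pi}\int_\rr\rho(\tau)\,Y\rho(-\tau)\,d\tau
\end{equation}
converges weakly and defines a bounded operator, and the first mapping property holds. We have
$$
M_0\rho(\tau)Y\rho(-\tau)+\rho(\tau)Y\rho(-\tau)M_0=Y\rho(-\tau)+\rho(\tau)Y,
$$
so \eqref{eq:pv} and its adjoint version show that $X$ solves the equation. If $M_0X+XM_0=0$ then $\rho(\tau)X+X\rho(-\tau)=0$, and \eqref{eq:pv} gives $X=0$.

Finally, $|\p_t^j\rho|_\sigma\lesssim(\lambda+|\tau|)^{\sigma-1}$ for $\sigma\leqslant\frac12$, by \eqref{eq:ell}. Let $Y\in\cS^k_0$ and write $\sigma\leqslant\min(\frac{k+1}2,p)$ as $\sigma_1+\sigma_2$ with $\sigma_1\leqslant\frac12$ and $\sigma_2\leqslant\frac k2$. The integrand of \eqref{eq:syl} and its $t$-derivatives are then $O((\lambda+|\tau|)^{\sigma_1-2}\lambda^{\sigma_2-k}\langle t\rangle^{-1-\delta})$ in the norm $|\cdot|_\sigma$. Integration in $\tau$ gives the second mapping property.
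\end{proof}

\subsection{Approximate solutions}

\begin{proposition}\label{prop:ric}
There are short range families $M_{\pm,j}\in\cS^{j-1}$ ($j\geqslant1$) and families $K_j\in\cS^{j+1}$ ($j\geqslant0$), all polynomial in $h$, such that for each $J\geqslant1$ the operators $M_\pm=\pm M_0+\sum_{j=1}^JM_{\pm,j}$ satisfy the following.
\begin{enumerate}
\item $R_\pm:=R[M_\pm]$ is a short range element of $\cS^{J-1}$.
\item For large $|w|$, $K=(M_+-M_-)^{-1}$ exists, is a uniformly bounded isomorphism $\cH^{s-1}\to\cH^s$ for $0\leqslant s\leqslant1$, and is smooth in $t$ in $\cB(\cH^{-1/2},\cH^{1/2})$. Moreover $K\in\cS^1$ and $K-\sum_{j=0}^JK_j\in\cS^{J+2}$.
\item With $\widetilde B=B_h+(R_+-R_-)K$, we have as operators on $\cH$
\begin{equation}\label{eq:inter}
hK'+M_\pm K+K(M_\mp+\widetilde B)=0 .
\end{equation}
\end{enumerate}
The operators $K_j(t)$ depend only on the jets at $t$ of the coefficients of $P_h$.
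\end{proposition}

\begin{proof}
We set $M_{\pm,0}=\pm M_0$ and impose for $j\geqslant1$
\begin{equation}\label{eq:rec}
\sum_{i=0}^jM_{\pm,i}M_{\pm,j-i}=hM_{\pm,j-1}'-B_hM_{\pm,j-1}+\delta_{j1}E_h .
\end{equation}
The terms with $i=0$ and $i=j$ add up to $\pm(M_0M_{\pm,j}+M_{\pm,j}M_0)$. Lemma \ref{lem:syl} thus determines $M_{\pm,j}$ recursively, as a polynomial in $h$.

We show by induction on $j$, and for fixed $j$ on $b$, that $\p_w^bM_{\pm,j}$ is a short range element of $\cS_0^{j-1+2b}$. For $(j,b)=(1,0)$ the right hand side of \eqref{eq:rec} is short range in $\cB(\cH^{1/2},\cH^{-1/2})$, so the first case of Lemma \ref{lem:syl} applies. In all other cases we apply $\p_w^b$ to \eqref{eq:rec}. By the induction hypothesis and Lemma \ref{lem:sqrt}(3), every term except $\pm(M_0\,\p_w^bM_{\pm,j}+\p_w^bM_{\pm,j}\,M_0)$ is a short range element of $\cS_0^{j-2+2b}$. The second case of Lemma \ref{lem:syl} completes the induction.

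(1) By \eqref{eq:R} and \eqref{eq:rec},
$$
R_\pm=hM_{\pm,J}'-B_hM_{\pm,J}-\sum_{1\leqslant i,j\leqslant J,\ i+j>J}M_{\pm,i}M_{\pm,j}\in\cS^{J-1}.
$$

(2) Write $M_+-M_-=2M_0+X$, with $X=\sum_{j=1}^JX_j$ and $X_j=M_{+,j}-M_{-,j}\in\cS^{j-1}$. As $\|M_0^{-1}\|\lesssim\lambda^{-1}$, for large $|w|$
$$
K=\big(1+\tfrac12M_0^{-1}X\big)^{-1}\tfrac12M_0^{-1}=\tfrac12M_0^{-1}\big(1+\tfrac12XM_0^{-1}\big)^{-1}.
$$
The mapping properties and $K\in\cS^1$ follow from Lemma \ref{lem:sqrt}. In the Neumann series, the monomial $M_0^{-1}X_{j_1}M_0^{-1}\cdots X_{j_k}M_0^{-1}$ belongs to $\cS^{1+j_1+\dots+j_k}$. We let $K_j$ be the sum of the terms with $j_1+\dots+j_k=j$. The tail of the series is $(-\frac12M_0^{-1}X)^{J+1}K\in\cS^{J+2}$.

(3) Let $Z=M_+-M_-$. Then $M_+^2-M_-^2=M_\mp Z+ZM_\pm$. Subtracting the two instances of \eqref{eq:R} gives $hZ'=(M_\mp+\widetilde B)Z+ZM_\pm$ as forms on $\cH^1$. Multiplying by $K$ on both sides gives \eqref{eq:inter}.
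\end{proof}

\section{The resolvent and its trace}

\subsection{Summary}

We now restrict the parameters to the set
$$
\Omega=\big\{(h,w)\,|\,h\in\hh,\ |\arg(w/h)|\leqslant\tfrac\pi2-\epsilon,\ |w|\geqslant w_0\big\}.
$$
Here $J\geqslant2p+1$ is fixed, and $w_0$ is large depending on $\epsilon$ and $J$. Note that $|\arg w|\leqslant\pi-\epsilon$ on $\Omega$. Since $\epsilon$ is arbitrary, all bounds on holomorphic functions of $w$ can be differentiated by Cauchy's formula, after increasing $w_0$. Each derivative gains a factor $|w|^{-1}$.

\subsection{First order evolution equations}\label{ss:evol}

A \emph{strong solution} will be a solution which is locally bounded in $\cH^1$ and locally absolutely continuous in $\cH$.

\begin{lemma}\label{lem:evol}
There are strongly continuous families $U_\pm(t,s)\in\cB(\cH)$, $\pm(t-s)\geqslant0$, uniformly bounded on $\cH$ and on $\cH^1$, such that $U_\pm(\cdot,s)u_0$ is the unique strong solution of $(h\p_t+M_\pm)u=0$ with $u(s)=u_0\in\cH^1$. Set
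$$
\cU_\pm f(t)=h^{-1}\int_{\pm(t-s)>0}U_\pm(t,s)f(s)\,ds,\qquad\cV_\pm=K^{-1}\cU_\pm K .
$$
\begin{enumerate}
\item If $u=\cU_\pm f$ or $u=\cV_\pm f$, then
\begin{equation}\label{eq:en}
\|u\|_{L^\infty\cH}+\lambda\|u\|_{L^2\cH^{-1/2}}\lesssim\min\big(\|f\|_{L^1\cH},\ \lambda^{-1}\|f\|_{L^2\cH^{1/2}}\big).
\end{equation}
\item $U_\pm(t,s)K(s)\in\cB(\cH)$ is norm continuous in $(h,w)\in\Omega$ and holomorphic in the interior.
\item Let $I=[t_0,t_1]$, $\cU=1_I\cU_+1_I$ and $\cV=1_I\cV_-1_I$. Then on $I$
$$
\p_w\cU=-\cU(\p_wM_+)\cU,\qquad\p_wU_+(\cdot,t_0)=-\cU(\p_wM_+)U_+(\cdot,t_0),
$$
and $\p_w\cV=-\cV\,\p_w(M_++\widetilde B)\,\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the upper sign. The other case follows by reversing time.

\step{1} Consider the equation $(h\p_t+M_0+X)u=f$ for $t\geqslant s$, with $X$ short range in $\cB(\cH)$. By Lemma \ref{lem:sqrt}(4), a strong solution satisfies
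$$
\p_t\|u\|^2+c_1\lambda^2\|u\|_{-1/2}^2\leqslant C\langle t\rangle^{-1-\delta}\|u\|^2+C|(u,f)|
$$
with $c_1>0$. Gr\"onwall's inequality gives \eqref{eq:en} on $[s,\infty)$, with $\|u(s)\|$ added on the right. In particular strong solutions are unique.

\step{2} Both $M_+$ and $-M_--\widetilde B$ are of the form $M_0+X$. Consider
\begin{equation}\label{eq:flat}
(h\p_t-M_--\widetilde B)v=f\in L^1\cH,\qquad v(s)=v_0\in\cH .
\end{equation}
Compress this equation to the range of a finite rank spectral projection of $L$. The estimate of Step 1 holds for the compressed equation, uniformly in the projection. A weak limit is a solution $v$ of \eqref{eq:flat} which satisfies the same estimate and is locally absolutely continuous in $\cH^{-1}$.

Let $u=Kv$, which is bounded in $\cH^1$. In the identity
$$
u(t')-u(t)=(K(t')-K(t))v(t)+K(t')(v(t')-v(t)),
$$
the first term is $O(|t'-t|)$ in $\cH^{1/2}$, and the second is $O(\|v(t')-v(t)\|_{-1})$ in $\cH$. Hence $u$ is locally absolutely continuous in $\cH$, with $u'=K'v+Kv'$. By \eqref{eq:inter}, it is a strong solution of $(h\p_t+M_+)u=Kf$. It follows that $v$ is unique as well.

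As $K:\cH\to\cH^1$ is an isomorphism, we have found strong solutions for all data in $\cH^1$ and all sources in $L^1\cH^1$. This defines $U_+(t,s)$ on $\cH^1$, with a uniform bound. By Step 1 it extends to $\cH$, every strong solution with source in $L^1_{\rm loc}\cH$ is given by Duhamel's formula, and (1) holds. By uniqueness $U_+(t,r)U_+(r,s)=U_+(t,s)$. So $U_+$ is Lipschitz in $(t,s)$ with values in $\cB(\cH^1,\cH)$, and therefore strongly continuous on $\cH$.

\step{3} For two values of $(h,w)$, labelled $1$ and $2$, Duhamel's formula gives on $\cH^1$
$$
U^{(1)}_+(t,s)-U^{(2)}_+(t,s)=-\int_s^tU^{(1)}_+(t,r)\big(h_1^{-1}M^{(1)}_+-h_2^{-1}M^{(2)}_+\big)(r)\,U^{(2)}_+(r,s)\,dr .
$$
The family $h^{-1}M_+$ is holomorphic with values in $\cB(\cH^1,\cH)$. Hence $U_+(t,s)$ is locally Lipschitz in $(h,w)$ with values in $\cB(\cH^1,\cH)$, and so strongly continuous on $\cH$. The same formula then shows that it is holomorphic in the interior of $\Omega$. This proves (2), since $K$ is holomorphic with values in $\cB(\cH,\cH^1)$. If only $w$ varies, the difference of the generators is bounded on $\cH$ by Lemma \ref{lem:sqrt}(3), and we obtain (3). For $\cV$ we use uniqueness for the analogue of \eqref{eq:flat}.
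\end{proof}

\subsection{Construction of the resolvent}\label{ss:res}

We define the parametrix $\widetilde G$ and its error $\cR$ by
$$
\widetilde G=(\cU_++\cU_-)K,\qquad\cR=R_+\cU_+K+R_-\cU_-K .
$$

\begin{proposition}\label{prop:res}
For $(h,w)\in\Omega$, the closure of $Q_h+wN^2$ has the bounded inverse $G=\widetilde G(1+\cR)^{-1}$. Consequently
$$
(P_h+w)^{-1}=NGN,\qquad\|(P_h+w)^{-1}\|\lesssim|w|^{-1}.
$$
Furthermore, $G-\widetilde G$ is trace class on $L^2\cH$, with trace norm $O(1)$.
\end{proposition}

\begin{proof}
\step{1} Let $f\in L^1\cH$ and $u_\pm=\cU_\pm Kf$. These are strong solutions of $(h\p_t+M_\pm)u_\pm=\pm Kf$. So $u=\widetilde Gf$ satisfies
\begin{equation}\label{eq:du}
hu'=-M_+u_+-M_-u_- .
\end{equation}
We differentiate once more, with values in $\cH^{-1}$. The product rule is justified as in Step 2 above. This gives $h^2u''=\sum_\pm(M_\pm^2-hM_\pm')u_\pm-f$, and hence by \eqref{eq:R}
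$$
(Q_h+wN^2)\widetilde Gf=f+\cR f .
$$

\step{2} By \eqref{eq:en}, $\cU_\pm K$ has norm $O(\lambda^{-2})$ on $L^2\cH^{-1/2}$. Since it equals $K\cV_\pm$, it also has norm $O(\lambda^{-2})$ on $L^2\cH^{1/2}$. By interpolation the same holds on $L^2\cH$. In the same way we see that $\cU_\pm K$ is uniformly bounded
\begin{equation}\label{eq:maps}
L^1\cH\to L^\infty\cH^1\cap L^2\cH\qquad\text{and}\qquad L^2\cH\to L^\infty\cH .
\end{equation}
As $R_\pm$ is short range and $\|u\|\leqslant\lambda^{-1}\|u\|_1$, the norm of $\cR$ is at most $\frac12$ on both $L^1\cH$ and $L^2\cH$, for $w_0$ large. Thus $G$ is defined, has norm $O(|w|^{-1})$ on $L^2\cH$, and is uniformly bounded from $L^1\cH$ to $L^2\cH$.

\step{3} Let $f\in L^1\cH\cap L^2\cH$ and $u=Gf$. Then $(Q_h+wN^2)u=f$. By \eqref{eq:du} and \eqref{eq:maps}, $u\in L^\infty\cH^1\cap L^2\cH$ and $u'\in L^\infty\cH$. Let $\chi_T(t)=\chi(t/T)$, where $\chi\in C^\infty_{\rm c}(\rr)$ equals $1$ near $0$. Then $\chi_Tu\in\mathscr D_h$ and $\|[Q_h,\chi_T]u\|_{L^2\cH}=O(T^{-1/2})$. So $u$ is in the domain of the closure, and by density $G$ is a right inverse of the closure. The kernel of the closure is orthogonal to the range of $Q_{\bar h}+\bar wN^2$. This range is dense because $(\bar h,\bar w)\in\Omega$. Hence $G$ is the inverse.

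Finally, $G-\widetilde G=-\sum_\pm GR_\pm\,\cU_\pm K$, and $R_\pm$ is bounded in $L^1(\rr;\fS_1)$ because $J-1\geqslant2p$. The last assertion follows from \eqref{eq:maps} and Lemma \ref{lem:sch}.
\end{proof}

\subsection{Traces of powers of the resolvent}\label{ss:trace}

\begin{lemma}\label{lem:tc}
There is an integer $m_0\geqslant p$ such that for $m\geqslant m_0$ and $(h,w)\in\Omega$, the operator $1_I(P_h+w)^{-m-1}1_I$ is trace class, with trace norm $O(|w|^{m_0-m})$.
\end{lemma}

\begin{proof}
We have $(P_h+w)^{-m-1}=\frac{(-1)^m}{m!}N(\p_w^mG)N$. By Proposition \ref{prop:res} and Cauchy's formula, it suffices to bound the trace norm of $\p_w^{m_0}(1_I\widetilde G1_I)$ uniformly.

Let $f$ be supported in $I=[t_0,t_1]$ and let $u=\widetilde Gf$. By \eqref{eq:du}, $(h\p_t+M_+)u=K^{-1}u_-=\cV_-f$. Also $u(t_0)=u_-(t_0)=K(t_0)(\cV_-f)(t_0)$. Therefore
$$
1_I\widetilde G1_I=\cU\cV+U_+(\cdot,t_0)\,K(t_0)\,\cV_0,\qquad\cV_0f:=(\cV f)(t_0).
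$$
We call $\cU$, $\cV$, $\cV_0$ and $U_+(\cdot,t_0)$ propagators. They are uniformly bounded from $L^1(I;\cH)$ or $\cH$ to $L^\infty(I;\cH)$ or $\cH$.

By Lemma \ref{lem:evol}(3), $\p_w^{m_0}(1_I\widetilde G1_I)$ is a finite sum of products of propagators and multipliers. The multipliers are $\p_w^bM_+$ and $\p_w^b(M_++\widetilde B)$ with $b\geqslant1$, each standing between two propagators, and at most one factor $\p_w^bK(t_0)$. Their orders $b$ add up to $m_0$. A multiplier of order $b\geqslant1$ belongs to $\cS^{2b-1}$. It is thus uniformly bounded in $\fS_{2p}$, and in $\fS_1$ if $b\geqslant p+1$.

If some multiplier has order $b\geqslant p+1$, the product is trace class by Lemma \ref{lem:sch}, or directly if this multiplier is $\p_w^bK(t_0)$. Otherwise there are at least $m_0/(p+1)$ multipliers. For $m_0$ large the product then contains at least $2p$ disjoint blocks of the form propagator, multiplier, propagator. Each block is in $\fS_{2p}$ by Lemma \ref{lem:sch}, and H\"older's inequality concludes the proof.
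\end{proof}

For $m\geqslant m_0$ we can now define $\Phi_h(w)=\Tr_a(P_h+w)^{-m-1}$. We compare it with the local expression
\begin{equation}\label{eq:psi}
\psi_J(h,w)=\frac{(-1)^m}{m!}\sum_{j=0}^J\int_\rr\tr\big(a\,N(\p_w^mK_j)N\big)(t)\,dt .
\end{equation}
By Proposition \ref{prop:ric}, $\psi_J$ is a polynomial in $h$, of degree at most some $q_J$ independent of $m$. Its coefficients are holomorphic in the whole region $\{|w|>1,\ |\arg w|<\pi\}$, and they are $O(|w|^{p/2-m})$ in closed subsectors.

\begin{proposition}\label{prop:exp}
The function $\Phi_h(w)$ is continuous on $\Omega$ and holomorphic in the interior. For every $J\geqslant2p+1$,
\begin{equation}\label{eq:key}
h\,\Phi_h(w)=\psi_J(h,w)+O\big(|w|^{\frac{p-J}2-m}\big)\quad\text{on }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $\widetilde G$ is $\widetilde G(t,s)=h^{-1}U_\pm(t,s)K(s)$ for $\pm(t-s)\geqslant0$. It is strongly continuous, $O(\lambda^{-1})$ in norm, and equal to $h^{-1}K(t)$ on the diagonal. The kernel of $\cR$ is $R_\pm(t)\widetilde G(t,s)$ for $\pm(t-s)>0$, and it has trace norm $O(\lambda^{p-J}\langle t\rangle^{-1-\delta})$. Consequently the series
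$$
G(t,s)-\widetilde G(t,s)=\sum_{k\geqslant1}(-1)^k\int_{\rr^k}\widetilde G(t,r_1)\cR(r_1,r_2)\cdots\cR(r_k,s)\,dr
$$
converges uniformly in $\fS_1$, and its sum is $O(\lambda^{p-J})$. By dominated convergence the sum is weakly continuous in $(t,s)$. By Lemma \ref{lem:evol}(2) it is also continuous in $(h,w)$ and holomorphic in the interior, with values in $\fS_1$.

By Cauchy's formula, $\p_w^mG$ has a weakly continuous kernel, and
$$
\big|h\,\p_w^mG(t,t)-\p_w^mK(t)\big|_p\lesssim\lambda^{p-J-2m}.
$$
Here $\p_w^mK\in\cS^{2m+1}$ is trace class and holomorphic in $(h,w)$. The trace of a trace class operator on $L^2(I)$ with continuous kernel is the integral of the kernel over the diagonal \cite{Br}. We apply this to the diagonal matrix elements in an orthonormal basis of $\cH$ and sum, using Lemma \ref{lem:tc}. This gives
$$
\Phi_h(w)=\frac{(-1)^m}{m!}\int_\rr\tr\big(a(t)N(t)\,\p_w^mG(t,t)\,N(t)\big)\,dt .
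$$
The assertions follow, in view of Proposition \ref{prop:ric}(2).
\end{proof}

The threshold $w_0$ increases with $J$. However, both $\Phi_h$ and $\psi_J$ are bounded on compact sets, so \eqref{eq:key} holds for all $J$ on one fixed set $\Omega$.

\section{Poles, residues and the spectral action}\label{sec:poles}

\subsection{Proof of Theorem \ref{thm1}}

Choose $\mu_0$ so that $(h,h\mu)\in\Omega$ and $|h|\mu>1$ for all $h\in\hh$ and $\mu\geqslant\mu_0$. By Proposition \ref{prop:res}, $X=h^{-1}P_h+\mu$ satisfies $\|(X+x)^{-1}\|\lesssim(\mu+x)^{-1}$ for $x\geqslant0$. So $X$ is sectorial and invertible. Its powers (see \cite[Ch.~3]{Haase}) are given for $0<\Re\alpha<m+1$ by
$$
X^{-\alpha}=\frac{m!}{\Gamma(\alpha)\Gamma(m+1-\alpha)}\int_0^\infty x^{m-\alpha}(X+x)^{-m-1}dx .
$$
Let $\alpha_0=m_0+1$. By Lemma \ref{lem:tc}, after multiplication by $1_I$ on both sides the integral converges in trace norm for $\alpha_0<\Re\alpha<m+1$, and
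\begin{equation}\label{eq:zeta}
\Gamma(\alpha)\zeta_h(\alpha)=\frac{m!}{\Gamma(m+1-\alpha)}\int_0^{h\infty}x^{m-\alpha}\,\Phi_h(h\mu+x)\,dx .
\end{equation}
As $m$ is arbitrary, (1) follows from Proposition \ref{prop:exp} and dominated convergence.

To prove (2), fix $m>\alpha_0$ and take $J$ with $1+\frac{p-J}2<-\kappa$. We write $\equiv$ for equality modulo functions holomorphic in $-\kappa<\Re\alpha<m+1$. By \eqref{eq:key},
$$
h\int_0^{h\infty}x^{m-\alpha}\Phi_h(h\mu+x)\,dx\equiv\int_0^{h\infty}x^{m-\alpha}\psi_J(h,h\mu+x)\,dx .
$$
On the right we rotate the contour to the positive axis. This is allowed because $h\mu+x$ stays in $\{\Re w\geqslant0,\ |w|>1\}$. We then discard the interval $[0,2]$ and apply Taylor's formula in $h\mu$, with remainder $O(x^{p/2-m-J})$. The right hand side is therefore
$$
\equiv\sum_{l<J}\frac{(h\mu)^l}{l!}\int_2^\infty x^{m-\alpha}\,\p_w^l\psi_J(h,x)\,dx .
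$$
This is a polynomial in $h$ of degree at most $q=q_J+J$, so it coincides with its Lagrange interpolation at $h_0,\dots,h_q$. By \eqref{eq:zeta}, the function \eqref{eq:interp} is $\equiv0$. It is also holomorphic for $\Re\alpha>\alpha_0$, which proves (2).\qed

\subsection{Proof of Theorem \ref{thm2}}

\step{1} Let $\theta$ be as in the definition of $\mathcal F$, with $\theta<\frac\pi4$. Let $\mathcal C$ be the contour formed by the rays $-\frac\theta2+e^{\pm i(\pi+\theta)/2}[0,\infty)$, oriented downwards, and take $\epsilon=\frac\theta2$. For large $\Lambda$ and $x\in\mathcal C$ we have $(h,-h\Lambda^2x)\in\Omega$. The sectorial calculus gives, with $X=P_h/(h\Lambda^2)$,
$$
f(X)=\frac1{2\pi i}\int_{\mathcal C}f(x)(x-X)^{-1}dx=\frac{m!}{2\pi i}\int_{\mathcal C}F(x)(x-X)^{-m-1}dx .
$$
Here $F(x)=\frac{(-1)^m}{(m-1)!}\int_0^\infty y^{m-1}f(x+y)\,dy$ is the rapidly decreasing solution of $F^{(m)}=f$. For $m\geqslant m_0$, Lemma \ref{lem:tc} shows that $1_If(X)1_I$ is trace class and
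\begin{equation}\label{eq:S}
S_h(\Lambda)=\frac{m!\,(-h\Lambda^2)^{m+1}}{2\pi i}\int_{\mathcal C}F(x)\,\Phi_h(-h\Lambda^2x)\,dx .
\end{equation}
Assertion (1) follows from Proposition \ref{prop:exp}.

\step{2} Assume \eqref{eq:heat}. Fix $m\geqslant\max(m_0,p+1)$ larger than all $\Re\beta_k$, and set
$$
e_k(w)=\frac{\Gamma(m+1-\beta_k)}{m!}\,w^{\beta_k-m-1}.
$$
We claim that $hb_k(h)$ is a polynomial and that
\begin{equation}\label{eq:Phi}
\Phi_h(w)\sim\sum_kb_k(h)\,e_k(w)\quad\text{as }|w|\to\infty,\ (h,w)\in\Omega .
\end{equation}
For $h>0$ and $w\to+\infty$, the expansion \eqref{eq:Phi} holds with $P_h^\circ$ in place of $P_h$. Indeed $(P^\circ_h+w)^{-m-1}=\frac1{m!}\int_0^\infty s^me^{-sw}e^{-sP_h^\circ}ds$. By Lemma \ref{lem:loc} it then holds for $P_h$.

Let $\kappa>0$ and $J\geqslant2p+2\kappa+1$. Choose $q_J+1$ distinct positive nodes $h_l\in\hh$, with Lagrange polynomials $c_l$, so that $\psi_J(h,w)=\sum_lc_l(h)\psi_J(h_l,w)$. Set
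$$
\tilde b_k(h)=\sum_lc_l(h)\,h_lb_k(h_l),\qquad d(w)=\psi_J(h,w)-\sum_{\Re\beta_k>1-\kappa}\tilde b_k(h)\,e_k(w).
$$
Applying \eqref{eq:key} at the nodes, we find $d(w)=O(w^{-m-\kappa})$ as $w\to+\infty$, for every $h\in\hh$. For positive $h$, \eqref{eq:key} and the uniqueness of asymptotic expansions give $\tilde b_k(h)=hb_k(h)$ whenever $\Re\beta_k>1-\kappa$. As $\kappa$ and $\hh$ are arbitrary, $hb_k(h)$ is a polynomial.

It remains to leave the positive axis. Let $\phi=\pi-\frac\epsilon2$. In the sector $|\arg w|\leqslant\phi$ the function $d$ is holomorphic and $O(|w|^{C_0-m})$, where $C_0\geqslant0$ does \emph{not} depend on $\kappa$. The function
$$
d(w)\,w^{m+\kappa}\exp\Big(\pm i\,\frac{\kappa+C_0}{2\phi}(\log w)^2\Big)
$$
is bounded at infinity on the rays $\arg w=0$ and $\arg w=\pm\phi$, and has polynomial growth between them. By the Phragm\'en--Lindel\"of principle it is bounded between them. Hence
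$$
d(w)=O\big(|w|^{C_0-m-\kappa\epsilon/(2\pi)}\big)\quad\text{for }|\arg w|\leqslant\pi-\epsilon .
$$
Since $\kappa$ is arbitrary, this and \eqref{eq:key} prove \eqref{eq:Phi}.

\step{3} We insert \eqref{eq:Phi} in \eqref{eq:S}. The remainders are integrable because $F$ decreases rapidly and $\mathcal C$ avoids $0$. The $k$-th term contributes $b_k(h)(h\Lambda^2)^{\beta_k}$ times the value at $\beta=\beta_k$ of
$$
\frac{(-1)^{m+1}\Gamma(m+1-\beta)}{2\pi i}\int_{\mathcal C}F(x)(-x)^{\beta-m-1}dx .
$$
For $m<\Re\beta<m+1$ we collapse $\mathcal C$ onto the positive axis and integrate by parts $m$ times. This shows that the last expression equals $f_\beta$. By analytic continuation it does so for all $\Re\beta<m+1$, and we obtain the expansion of $S_h(\Lambda)$.

Finally we insert \eqref{eq:Phi} in \eqref{eq:zeta} and evaluate the resulting beta integrals. We find that for every $\kappa$
$$
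\Gamma(\alpha)\zeta_h(\alpha)-\sum_{\Re\beta_k>-\kappa}b_k(h)\,\Gamma(\alpha-\beta_k)\,(h\mu)^{\beta_k-\alpha}
$$
extends holomorphically to $\Re\alpha>-\kappa$. This gives \eqref{eq:res}.\qed

\section{Extraction of geometric terms}\label{sec:ex}

\subsection{Timelike boundaries}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\cH=L^2(\Sigma,k_0)$ and let $L^2-1$ be the positive Dirichlet Laplacian of $k_0$. Then $\cH^1=H^1_0(\Sigma)$, and we can take any $p>n-1$. Set $\varrho=N^{-1/2}(\det k_t/\det k_0)^{1/4}$. Multiplication by $N\varrho$ is unitary from $L^2(M,g)$ to $L^2\cH$. It transforms $-\Delta_{g_h}$ into $N^{-1}Q_hN^{-1}$, where
$$
Q_h=-h^2\p_t^2+A+h^2\varrho''/\varrho,\qquad(u,Au)=\int_\Sigma|d(\varrho^{-1}u)|^2_{k_t}\,N^2\varrho^2\,d\mathrm{vol}_{k_0}.
$$
This family is admissible.

For $h>0$, $P^\circ_h$ is the Dirichlet Laplacian of a compact Riemannian manifold, and the normal derivative of $a$ vanishes. By Branson--Gilkey \cite{BG}, \eqref{eq:heat} holds with $\beta_k=\frac{n-k}2$, $b_0=(4\pi)^{-n/2}\int a\,d\mathrm{vol}_{g_h}$ and
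$$
b_2=\frac{1}{6(4\pi)^{n/2}}\Big(\int_M a\,R_{g_h}\,d\mathrm{vol}_{g_h}+2\int_{\p M}a\,H_{g_h}\,d\sigma_{g_h}\Big).
$$
Both volume elements are $h^{-1}$ times those of $g$, and $H_{g_h}=H_g$. The scalar curvature $R_{g_h}$ is a polynomial in $h^2$ which equals $R_g$ at $h^2=-1$. By \eqref{eq:res}, the residue of $\Gamma(\alpha)\zeta_{-i}(\alpha)$ at $\frac n2-1$ is $b_2(-i)+i\mu\,b_0(-i)$, as claimed.
\end{proof}

The signature in Corollary \ref{cor} is opposite to that of \cite{DW}, which changes the sign of $R_g$. With this in mind, the interior term at $\mu=0$ agrees with the residue found there.

\subsection{Almost-commutative spacetimes}

Let $\Sigma$ be a closed spin manifold of odd dimension. For $h>0$, the Dirac operator of $g_h$ is unitarily equivalent to an operator of the form \eqref{eq:dirac}, see \cite{vdD}. Twisting by a connection in temporal gauge and adding a Higgs field only changes $D(t)$ by a term of order zero. Hypothesis \ref{hyp} holds if $N$ and $k_t$ are uniformly positive, and the time derivatives of all the fields and the spatial gradient of $N$ are short range in every $C^j(\Sigma)$. The $b_k(h)$ are then the usual heat coefficients, which are integrals of universal local expressions against $d\mathrm{vol}_{g_h}$. Thus $b_k(-i)$ is $i$ times the integral of the same expression, evaluated on the Lorentzian metric. In particular, \eqref{eq:main} applies to the bosonic action of \cite{CCM}.

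\subsection{Noncommutative tori}

Let $\cH=L^2(\mathbb T^d_\Theta)$ be the GNS space of a noncommutative torus, and let $\triangle\geqslant0$ be its flat Laplacian. Let $k(t)\in C^\infty(\mathbb T^d_\Theta)$ be a smooth, uniformly positive family, acting by left multiplication, with $k'$ short range. Then
$$
P_h=k\,(-h^2\p_t^2+\triangle)\,k
$$
is admissible, with $N=k^{-1}$, $A=\triangle$ and $B_h=E_h=0$. For $h>0$, $P^\circ_h$ is the conformally deformed Laplacian of Connes--Moscovici \cite{CM} on a noncommutative torus of dimension $n=d+1$. For $a\in C^\infty_{\rm c}(\rr;C^\infty(\mathbb T^d_\Theta))$ its heat trace has the expansion \eqref{eq:heat} with $\beta_j=\frac n2-j$, and the functional $a\mapsto b_1$ defines the modular scalar curvature, see \cite{CM,FK}.

By Theorem \ref{thm2}, the noncommutative wave operator $P=k(\p_t^2+\triangle)k$ has a meromorphic zeta function and a spectral action with a complete expansion. The Lorentzian modular curvature is read off from the coefficient of $\Lambda^{n-2}$. Since $h$ enters $b_1(h)$ only through the constant metric $h^{-2}dt^2+dx^2$, the coefficient $b_1(-i)$ is $i$ times the Euclidean formula with the Minkowski metric in place of the flat one.

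\appendix

\section{Auxiliary proofs}

\subsection{A Schatten class estimate}

\begin{lemma}\label{lem:sch}
Let $\mathcal K_1,\mathcal K_2$ be separable Hilbert spaces, and let $X:L^1\cH\to\mathcal K_1$ and $Y:\mathcal K_2\to L^\infty\cH$ be bounded. If $R\in L^1(\rr;\fS_r)$ with $1\leqslant r<\infty$, then
$$
\|XRY\|_{\fS_r}\leqslant\|X\|\,\|Y\|\,\|R\|_{L^1(\rr;\fS_r)} .
$$
\end{lemma}

\begin{proof}
The analogous estimate in operator norm is obvious, so by complex interpolation it suffices to treat $r=1$. Approximating $R$ by simple functions and using singular value decompositions, we may assume that $R(t)=\varphi(t)\,e\,(e',\cdot)$, with unit vectors $e,e'$ and $\varphi\geqslant0$. If $(y_j)$ is an orthonormal basis of $\mathcal K_2$, then $\sum_j|(e',Yy_j(t))|^2\leqslant\|Y\|^2$ for almost every $t$. Hence $y\mapsto\varphi^{1/2}(e',Yy)\in L^2(\rr)$ is Hilbert--Schmidt, with norm at most $\|Y\|\|\varphi\|_{L^1}^{1/2}$. The same argument applies to $X^*$, and $XRY$ is the product of the two Hilbert--Schmidt operators so obtained.
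\end{proof}

\subsection{Locality in Euclidean signature}

\begin{lemma}\label{lem:loc}
For $h>0$ and $m\geqslant\max(m_0,p+1)$,
$$
\Tr_a(P_h+w)^{-m-1}-\Tr\big(a(P_h^\circ+w)^{-m-1}\big)=O(w^{-\infty})\quad\text{as }w\to+\infty .
$$
\end{lemma}

\begin{proof}
Let $|\arg w|\leqslant\frac\pi4$ and let $|w|$ be large. On the line and on the circle,
$$
\Re\big(u,(Q_h+wN^2)u\big)\gtrsim\|u\|_\cW^2+|w|\|u\|^2,
$$
where $\cW$ carries a norm independent of $w$. The inverse $G^\circ$ on the circle is therefore $O(1)$ from $\cW^*$ to $\cW$, and $O(\lambda^{-1})$ from $L^2$ to $\cW$. On the circle, the embedding $L^2\to\cW^*$ belongs to $\fS_{p+1}$.

Choose cutoffs $\chi_1,\dots,\chi_k$ in $t$, supported where the coefficients agree, with $\chi_1=1$ near $I$ and $\chi_{j+1}=1$ near the support of $\chi_j$. The operators $T_j=[Q_h,\chi_j]G^\circ$ are $O(\lambda^{-1})$ in norm and $O(1)$ in $\fS_{p+1}$. We have $G^\circ\chi_j=\chi_jG^\circ-G^\circ T_j$ and $[Q_h,\chi_{j+1}]\chi_j=0$. Hence
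$$
\chi_kG^\circ1_I-G1_I=G\,T_k1_I=\pm G\,T_kT_{k-1}\cdots T_11_I .
$$
As $k$ is arbitrary, $1_I(G-G^\circ)1_I$ is $O(|w|^{-\infty})$ in trace norm. By Cauchy's formula so are its derivatives in $w$.
\end{proof}

\end{document}
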